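\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\allowdisplaybreaks \numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\uk}{\underline{k}}
\newcommand{\uh}{\underline{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}^r_g(\underline{k})}

\begin{document}

\title[Theta-characteristics in almost the whole expected range]{Large theta-characteristics with prescribed vanishing in almost the whole expected range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\uk=(k_1,\ldots,k_n)$ be a partition of $g-1$, and let $\G\subset\mathcal{M}_{g,n}$ be the locus where $\mathcal{O}_C(\sum k_ip_i)$ is a theta-characteristic whose number of sections is at least $r+1$ and has the parity of $r+1$.
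Its expected dimension is $2g-2+n-\binom r2$, and Ballico, Bastianelli and Benzo found a component of this dimension for $g\geq\binom{r+2}{2}$.
We prove that such a component exists as soon as $2g-2+n\geq\binom{r+23}{2}$.
Thus, for every genus and every partition, the expected dimension is attained for all the values of $r$ making it non-negative, with the possible exception of the largest $23$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A theta-characteristic on a smooth complex projective curve $C$ of genus $g$ is a line bundle $L$ whose square is $\omega_C$.
Mumford \cite{Mu} described $H^0(C,L)$ as the intersection of two maximal isotropic subspaces of a quadratic space, and deduced that the parity of $h^0(C,L)$ is constant in families.
From this description, Harris \cite{Ha} derived that the locus $\mathcal{S}^r_g$ of pairs $(C,L)$ with $h^0(C,L)\geq r+1$ and $h^0(C,L)\equiv r+1\pmod 2$ has everywhere codimension at most $\binom{r+1}2$ in the moduli space of spin curves.
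Components of exactly this codimension were found by Teixidor i Bigas \cite{Te} and Farkas \cite{Fa} for small $r$, and by Benzo \cite{Be1,Be2} for all $r\geq2$ and $g\geq\lfloor (r^2+10r+1)/4\rfloor$.

One may also prescribe the zeros of a section of $L$, which amounts to working inside one of the strata of abelian differentials studied by Kontsevich and Zorich \cite{KZ}.
For a partition $\uk=(k_1,\ldots,k_n)$ of $g-1$, this leads to
\[
\G:=\left\{[C,p_1,\ldots,p_n]\in\mathcal{M}_{g,n}\ \middle|\ \Big[C,\mathcal{O}_C\Big(\sum_{i=1}^n k_ip_i\Big)\Big]\in\mathcal{S}^r_g\right\}.
\]
Extending the work of Bastianelli and Pirola \cite{BP} on $\uk=(g-1)$, Ballico, Bastianelli and Benzo \cite[Theorem 1.1]{BBB} showed that the dimension of any component of $\G$ is at least the \emph{expected dimension}
\[
2g-2+n-\binom r2 .
\]
Their main result \cite[Theorem 1.2]{BBB} gives a component of expected dimension for every $\uk$, provided that $g\geq g(r)$, where $g(0)=2$, $g(r)=3r$ for $1\leq r\leq 3$, and $g(r)=\binom{r+2}2$ for $r\geq4$.
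They observed that for $\uk=(g-1)$ the expected dimension is non-negative from $g=\lfloor (r^2-r+4)/4\rfloor$ on, and they suggested that this could be the true threshold for large $r$.
For other partitions the expected dimension becomes non-negative earlier, at a genus depending on $n$.

\smallskip
In this paper we determine the threshold for each partition, up to a bounded shift of $r$.

\begin{theorem}\label{thm:main}
Let $r\geq3$, and let $\uk=(k_1,\ldots,k_n)$ be a partition of $g-1$ such that
\begin{equation}\label{eq:main}
2g-2+n\geq\binom{r+23}{2}.
\end{equation}
Then $\G$ has a generically reduced irreducible component of dimension $2g-2+n-\binom r2$.
At its general point, $C$ is non-hyperelliptic and $h^0\big(C,\mathcal{O}_C(\sum k_ip_i)\big)=r+1$.
\end{theorem}

Reducedness refers to the natural scheme structure, which is recalled in Section \ref{sub:regular}.
When $r\leq2$, inequality \eqref{eq:main} implies $g\geq g(r)$, so \cite[Theorem 1.2]{BBB} applies.
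We obtain the following statement, which has no hypothesis on $g$ or $\uk$.

\begin{corollary}\label{cor:main}
Let $\uk$ be a partition of $g-1$ into $n$ parts, and let $r_{\max}$ be the largest integer with $\binom{r_{\max}}2\leq 2g-2+n$.
Then $\G$ has a component of expected dimension for all $0\leq r\leq r_{\max}-23$, and it has none for $r>r_{\max}$.
\end{corollary}

Condition \eqref{eq:main} holds for all partitions once $g\geq (r^2+45r+508)/4$.
This improves the bound $g(r)$ for $r\geq50$, and it confirms the leading term suggested in \cite{BBB}.
Partitions with many parts go well below $r^2/4$.
For $\uk=(k,\ldots,k)$, a component of expected dimension
\[
\text{exists if } g-1\geq\frac{k}{2k+1}\binom{r+23}2,\qquad\text{and does not exist if } g-1<\frac{k}{2k+1}\binom{r}2 .
\]
So the threshold is $r^2/5+O(r)$ for $(2,\ldots,2)$, and it is $r^2/6+O(r)$ for $(1,\ldots,1)$, which is the case corresponding to \cite{Be2}.
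The constant $23$ cannot be replaced by $0$ (see Remark \ref{rem:sharp}).
We do not claim that it is the best possible, and the largest $23$ values of $r$ are left open.

\smallskip
The proof does not use induction on $r$ or Hilbert schemes.
We start from a hyperelliptic curve of genus $2r+1$, which carries a theta-characteristic with $r+1$ sections, and we attach rational curves to it.
A rational curve attached at $h+1$ points raises the genus by $h$.
It can carry a zero of order $h$ of a chosen section, and it then depends on $2h+1$ parameters.
This is the contribution of a part $h$ to the sum $2g-2+n=\sum(2k_i+1)$.

The sections survive the smoothing of the nodes when a skew-symmetric matrix of size $r+1$ vanishes, and the leading term of this matrix is a sum of explicit bivectors, one for each rational curve (Proposition \ref{prop:bubbles}).
We find a transverse zero of this sum by degenerating the rational normal curve to a chain of lines.
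In the limit the matrix splits into rectangles, and a rectangle of size $2\times(2h+1)$ is controlled by two rational curves as above, with no parameter to spare (Theorem \ref{thm:tiling}).
Finally, a surgery merging two zeros allows us to reach arbitrary partitions (Theorem \ref{thm:fit}).

Several ingredients have precedents.
The skew-symmetric matrix is that of Mumford and Harris, and we extend it to nodal curves by using the spin structures of Cornalba \cite{Co} in the form given by Jarvis \cite{Ja}.
Its expansion is akin to the sewing formulas for the Szeg\H{o} kernel in \cite{TZ}, and the rational curves carry twisted canonical divisors in the sense of \cite{FP}.
The merging surgery plays the role of the inductions on the genus in \cite{Fa,BP} and of the bubbling of handles in \cite{KZ}.
Proving a maximal rank statement by a toric degeneration and a tiling is an idea from the study of secant varieties \cite{Dr,SS}.

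\smallskip
Section \ref{sec:local} contains the local equations of $\G$ and the merging surgery.
In Section \ref{sec:construction} we construct the components and we prove Theorem \ref{thm:main}.

\section{Local equations for large theta-characteristics}\label{sec:local}

We first write equations for $\G$ which remain valid near nodal curves.
We then use them to reduce Theorem \ref{thm:main} to a supply of special partitions.

\subsection{Notation}

We work over $\CC$ in the analytic category, and parameter spaces are shrunk without mention.
A theta-characteristic comes with a fixed isomorphism $L^{\otimes2}\cong\omega$.
If $u$ is a local coordinate, $\sqrt{du}$ denotes a local frame of $L$ with square $du$.

The integer $r\geq3$ is fixed from now on.
A \emph{sequence} is a finite unordered list $\uk=(k_1,\ldots,k_n)$ of non-negative integers.
Its \emph{genus} is $g=1+\sum k_i$, and its \emph{weight} is
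\[
\wt(\uk):=\sum_{i=1}^n(2k_i+1)=2g-2+n .
\]
We write $1^m$ for $m$ entries equal to $1$.
A system of holomorphic equations is \emph{transverse} at a solution if the differentials of the equations are linearly independent there.

\subsection{Sections on plumbed curves}\label{sub:plumbing}

Consider a family of compact Riemann surfaces with theta-characteristics over a germ of manifold $(S,0)$.
The fibres may be disconnected, and we call $(X,L)$ the central one.
Choose $N\geq0$ pairs of relative coordinates $(u_j,v_j)$ on $2N$ disjoint discs of a small radius $\varrho$, together with frames $\sqrt{du_j}$, $\sqrt{dv_j}$.
Replacing each pair of discs by the \emph{neck}
\[
u_jv_j=-t_j^2,\qquad |u_j|,|v_j|<\varrho,
\]
we get a flat family $\pi$ of nodal curves over $T:=S\times(\CC^N,0)$.

The theta-characteristics extend to a coherent sheaf $\mathcal{L}$, which on a neck (we drop the index) has generators $\sqrt{du},\sqrt{dv}$ and relations
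\[
u\sqrt{dv}=t\sqrt{du},\qquad v\sqrt{du}=-t\sqrt{dv}
\]
(cf.\ \cite{Ja}).
A section on the neck can be written uniquely as $A(u)\sqrt{du}+B(v)\sqrt{dv}$, where $A$ and $B$ are holomorphic in their argument and in the parameters.
In particular $\mathcal{L}$ is flat over $T$.
At the two ends of the neck, this section reads
\begin{equation}\label{eq:ends}
\Big(A(u)+\frac tu\,B\big({-t^2}/{u}\big)\Big)\sqrt{du}
\qquad\text{and}\qquad
\Big(B(v)-\frac tv\,A\big({-t^2}/{v}\big)\Big)\sqrt{dv}.
\end{equation}
On every fibre, $\mathcal{L}$ is the direct image of a theta-characteristic of the normalization.

Let $s_0,\ldots,s_r$ be a basis of $V:=H^0(X,L)$.
Let $D$ be a sum of $d$ disjoint sections of $\pi$, away from the necks and from any marked points, such that $H^0(X,L(-D))=0$.
The bundle $E:=\pi_*\big(\mathcal{L}(D)/\mathcal{L}(-D)\big)$ has rank $2d$, and it carries the non-degenerate symmetric form $\langle\sigma,\sigma'\rangle:=\sum_{p\in D}\Res_p(\sigma\sigma')$.
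Since $H^1(X,L(D))=0$ by duality, the sheaves
\[
W:=\pi_*\mathcal{L}(D)\qquad\text{and}\qquad F:=\pi_*\big(\mathcal{L}/\mathcal{L}(-D)\big)
\]
are subbundles of $E$ of rank $d$.
Both are isotropic, the first one by the residue theorem.
The complex $W\to E/F$ computes the cohomology of $\mathcal{L}$ after any base change, and $W\cap F=V$ at the origin.
The next lemma is the construction of \cite{Mu,Ha}, in the form that we need.

\begin{lemma}\label{lem:matrix}
There are sections $\phi_0,\ldots,\phi_r$ of $F$, sections $\psi_0,\ldots,\psi_r$ of $E$, and a skew-symmetric matrix $M$ of holomorphic functions on $T$, such that $\phi_a(0)=s_a$, $M(0)=0$, $\langle\phi_a,\psi_b\rangle=\delta_{ab}$, and
\begin{equation}\label{eq:sigma}
\sigma_a:=\phi_a+\sum_{b=0}^rM_{ab}\psi_b
\end{equation}
is a section of $W$ for each $a$.
In suitable frames, the map $W\to E/F$ is the direct sum of an isomorphism and of the map given by $M$ on the span of the $\sigma_a$.
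\end{lemma}

\begin{proof}
Let $W'\subset W$ be a subbundle complementary to $V$ at the origin.
Then $W'\cap F=0$, so $F\cap W'^\perp$ is a subbundle of rank $r+1$, with fibre $V$ at the origin.
Take any frame $\phi_a$ of it extending the $s_a$, and sections $\psi_b$ of $W'^\perp$ with $\langle\phi_a,\psi_b\rangle=\delta_{ab}$.
After subtracting $\frac12\sum_c\langle\psi_b,\psi_c\rangle\phi_c$ from $\psi_b$, we have $\langle\psi_a,\psi_b\rangle=0$.

The $\phi_a$ and the $\psi_b$ give a frame of $W'^\perp/W'$, and the subbundle $W/W'$ is spanned by the $\phi_a$ at the origin.
Hence $W/W'$ has a unique frame of the form \eqref{eq:sigma}, and $M(0)=0$.
As $W$ is isotropic, $M_{ab}+M_{ba}=\langle\sigma_a,\sigma_b\rangle=0$.

Finally, identify $E/F$ with $F^\vee$, and let $F'\subset F$ be the subbundle orthogonal to all the $\psi_b$.
Then $F'$ is complementary to the span of the $\phi_b$, it pairs perfectly with $W'$, and we have $\langle W',\phi_b\rangle=0$, $\langle\sigma_a,F'\rangle=0$ and $\langle\sigma_a,\phi_b\rangle=M_{ab}$.
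\end{proof}

It follows that the entries of $M$ generate the $r$-th Fitting ideal of $R^1\pi_*\mathcal{L}$.
Thus the analytic subspace $\{M=0\}$ is independent of all choices and compatible with base change.
Its points are those where $h^0=r+1$, and over it the $\sigma_a$ form a frame of the direct image of $\mathcal{L}$.

\subsection{Regular sequences}\label{sub:regular}

Let $\uk$ be a sequence of genus $g$.
Consider a family over $(S,0)$ of smooth connected curves of genus $g$ with theta-characteristics and disjoint sections $p_1,\ldots,p_n$.
Assume that the central fibre has $h^0=r+1$, and that $s_0$ has divisor $\sum k_ip_i$.
We apply Lemma \ref{lem:matrix} with $N=0$, we set $\sigma:=\sigma_0+c_1\sigma_1+\dots+c_r\sigma_r$, and we consider on $S\times\CC^r$ the $\binom{r+1}2+g-1$ equations
\begin{equation}\label{eq:system}
M_{ab}=0\quad(a<b),\qquad\qquad \sigma\text{ vanishes to order at least $k_i$ at }p_i\quad(1\leq i\leq n).
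\end{equation}
They define the space $G_S$ of points of $\{M=0\}$ endowed with a non-zero section vanishing on $\sum k_ip_i$, taken up to scalars.
So $G_S$ is also independent of choices and compatible with base change.
The equations are linear in the section, which is unique up to scalars, and hence $G_S\to S$ is an embedding.
The system \eqref{eq:system} is transverse exactly when
\begin{equation}\label{eq:codim}
\mathrm{codim}\,(T_0G_S,\,T_0S)=g-1+\binom r2,
\end{equation}
and this is the largest possible value of the codimension.

Suppose that $S=U$ is the Kuranishi space of a pointed curve.
Since theta-characteristics extend uniquely along deformations, $G_U$ is supported on the inverse image of $\G$.
This is the scheme structure meant in Theorem \ref{thm:main}.

\begin{definition}
A sequence $\uk$ is \emph{$r$-regular} if there is a family as above for which \eqref{eq:system} is transverse.
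\end{definition}

Since \eqref{eq:codim} is intrinsic, regularity may be tested with the $M$ and the $\sigma_a$ of a plumbed family, at any solution where the fibre is smooth and connected.

\begin{lemma}\label{lem:regular}
If a partition $\uk$ of $g-1$ is $r$-regular, then the conclusions of Theorem \ref{thm:main} hold for $\G$.
\end{lemma}

\begin{proof}
Let $(C,L,p_1,\ldots,p_n)$ be the central fibre of a family satisfying \eqref{eq:codim}, and let $S\to U$ be the map to the Kuranishi space.
The space $T_0G_S$ is the inverse image of $T_0G_U$, so $U$ satisfies \eqref{eq:codim} too.
Therefore $G_U$ is smooth of dimension $2g-2+n-\binom r2$, and $h^0=r+1$ along it.

Moreover, the $M_{ab}$ with $a<b$ have independent differentials on $U$.
By Nagaraj's theorem \cite[Theorem 1]{Na}, the tangent space to $\mathcal{S}^r_g$ at $[C,L]$ is the annihilator of the image of the Gaussian map
\[
\textstyle\bigwedge^2H^0(C,L)\longrightarrow H^0(C,\omega_C^{\otimes2}),\qquad s\wedge s'\longmapsto s\,ds'-s'\,ds .
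\]
So this map is injective.
If $C$ were hyperelliptic, $H^0(C,L)$ would have a basis $s,sx,\ldots,sx^r$, with $x$ a function of degree $2$.
Then $s\wedge sx^3-3\,sx\wedge sx^2$ would lie in the kernel, a contradiction.
\end{proof}

\subsection{Reduction to smaller sequences}\label{sub:merge}

We now join two marked points by a neck, and we gather their zeros at one point of the neck.

\begin{lemma}\label{lem:merge}
If $(k_1,k_2,k_3,\ldots,k_n)$ is $r$-regular, then so is $(k_1+k_2+1,k_3,\ldots,k_n)$.
\end{lemma}

\begin{proof}
Take a family over $S$ for which \eqref{eq:system} is transverse, and plumb it along coordinates $u$, $v$ centred at $p_1$, $p_2$.
For $t\neq0$ the fibres are smooth and connected of genus $g+1$.
On the neck we write
\[
\sigma=\sigma_0+\sum_{a\geq1} c_a\sigma_a=\sum_{j\geq0}A_ju^j\sqrt{du}+\sum_{j\geq0}B_jv^j\sqrt{dv}.
\]
At the origin, $A_{k_1}$ and $B_{k_2}$ are non-zero.
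By assumption, for $t=0$ the system
\begin{equation}\label{eq:old}
M=0,\quad A_j=0\ \ (j<k_1),\quad B_j=0\ \ (j<k_2),\quad \sigma|_{k_ip_i}=0\ \ (i\geq3)
\end{equation}
is transverse at the origin of $S\times\CC^r$.

We introduce two variables $\tau$ and $\lambda$, with $\tau$ small and $\lambda\neq0$, and we put
\[
\alpha=\tau^{2k_2+1},\qquad\beta=\lambda\tau^{2k_1+1},\qquad t=\alpha\beta .
\]
For $\tau\neq0$, let $y$ be the coordinate on the neck such that $u=\alpha^2y$ and $v=-\beta^2/y$.
Then $\sqrt{du}=\alpha\sqrt{dy}$ and $\sqrt{dv}=\beta y^{-1}\sqrt{dy}$, so that $\sigma=\sum_{j\in\mathbb{Z}}f_jy^j\sqrt{dy}$ with
\begin{equation}\label{eq:fj}
f_j=\alpha^{2j+1}A_j,\qquad f_{-j-1}=(-1)^j\beta^{2j+1}B_j\qquad(j\geq0).
\end{equation}
Set $q:=k_1+k_2+1$.
Applying powers of $y\frac{d}{dy}$, we see that $\sigma$ vanishes to order at least $q$ at $y=1$ if and only if $\sum_jP(j)f_j=0$ for all polynomials $P$ of degree less than $q$.
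Let $P_i$ be the Lagrange interpolation polynomials for the $q$ nodes $i\in\Lambda:=\{-k_2-1,\ldots,k_1-1\}$.
The condition becomes
\begin{equation}\label{eq:lagrange}
f_i+\sum_{j\notin\Lambda}P_i(j)f_j=0\qquad(i\in\Lambda).
\end{equation}

Let $m:=(2k_1+1)(2k_2+1)$.
The exponent of $\tau$ displayed in \eqref{eq:fj} equals $m$ for $f_{k_1}$ and $f_{-k_2-1}$.
It is smaller than $m$ for the other indices in $\Lambda$, and larger than $m$ for the other indices outside $\Lambda$.
We divide the $i$-th equation \eqref{eq:lagrange} by the power of $\tau$ displayed in $f_i$.
By the Cauchy estimates for $A_j$ and $B_j$, the resulting equations are holomorphic also at $\tau=0$.
There, up to units, they reduce to $A_j=0$ for $j<k_1$, to $B_j=0$ for $j<k_2$, and to
\[
(-1)^{k_2}\lambda^{2k_2+1}B_{k_2}+P_{-k_2-1}(k_1)\,A_{k_1}=0 .
\]
Since $k_1\notin\Lambda$, we have $P_{-k_2-1}(k_1)\neq0$.
So, at the origin of $S\times\CC^r$, the last equation has a simple root $\lambda_0\neq0$.

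Now add the equations $M=0$ and $\sigma|_{k_ip_i}=0$ for $i\geq3$.
In view of \eqref{eq:old}, for $\tau=0$ the whole system is transverse at the point $(0,0,\lambda_0)$ of $S\times\CC^r\times\CC^*$.
By the implicit function theorem, it has a transverse solution for each small $\tau\neq0$.
For such a $\tau$, it is equivalent to the system \eqref{eq:system} for the sequence $(q,k_3,\ldots,k_n)$, the marked points being $y=1$ and $p_3,\ldots,p_n$.
\end{proof}

\begin{definition}
A sequence $\uh=(h_1,\ldots,h_m)$ \emph{fits into} $\uk=(k_1,\ldots,k_n)$ if $\{1,\ldots,m\}$ is the disjoint union of possibly empty sets $I_1,\ldots,I_n$ such that $\sum_{j\in I_i}(h_j+1)\leq k_i+1$ for all $i$.
\end{definition}

This relation is transitive, and it is compatible with the concatenation of sequences.

\begin{theorem}\label{thm:fit}
If $\uh$ is $r$-regular and fits into $\uk$, then $\uk$ is $r$-regular.
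\end{theorem}

\begin{proof}
Appending an entry $0$ preserves regularity, as it adds a marked point and no equation.
So we may assume that $\sum_{j\in I_i}(h_j+1)=k_i+1$ for all $i$.
Repeated use of Lemma \ref{lem:merge} then replaces the entries indexed by $I_i$ with the single entry $k_i$.
\end{proof}

\section{Construction of components with expected dimension}\label{sec:construction}

By Theorem \ref{thm:fit}, we need enough $r$-regular sequences of weight $\binom r2+O(r)$.
Section \ref{sub:bubbles} turns their construction into a problem on bivectors, which is solved in Sections \ref{sub:limits} and \ref{sub:tilings}.
In Section \ref{sub:proof} we check that, for any partition satisfying \eqref{eq:main}, one of the resulting sequences fits into it.

\subsection{Hyperelliptic curves with rational bubbles}\label{sub:bubbles}

Let $V$ be the space of polynomials in $x$ of degree at most $r$.
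Let $\Gamma\subset V^\vee$ be the surface consisting of the linear forms $s\mapsto\theta s(x)$, with $(\theta,x)\in\CC^*\times\CC$.
We call $x$ the \emph{support} of the form.
We regard $\ell\wedge\ell'\in\bigwedge^2V^\vee$ as the skew form $(s,s')\mapsto\ell(s)\ell'(s')-\ell'(s)\ell(s')$.

\begin{definition}
A \emph{bubble of order} $h\geq1$ is a list $\mathfrak{b}=(z_j,\ell_j)_{0\leq j\leq h}$, where the $z_j\in\CC$ are distinct and $\ell_j\in\Gamma$.
We set
\[
Y(\mathfrak{b}):=\sum_{i<j}\frac{\ell_i\wedge\ell_j}{z_j-z_i},
\qquad
\rho_{\mathfrak{b}}(s):=\sum_{j=0}^h\frac{\ell_j(s)}{z-z_j}\quad(s\in V).
\]
The bubble is \emph{concentrated} if $\rho_{\mathfrak{b}}(1)$ is a constant multiple of $1/\prod_j(z-z_j)$.
\end{definition}

Equivalently, $\mathfrak{b}$ is concentrated if $\rho_{\mathfrak{b}}(1)=O(z^{-h-1})$ at infinity, that is, if $\sum_j\ell_j(1)z_j^i=0$ for $0\leq i<h$.
These are $h$ independent linear equations in the coordinates $\theta_j=\ell_j(1)$, so concentrated bubbles form a manifold.

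\begin{proposition}\label{prop:bubbles}
Let $\mathfrak{b}_0$ be a bubble of order $r$, and let $\mathfrak{b}_1,\ldots,\mathfrak{b}_m$ be concentrated bubbles of orders $h_1,\ldots,h_m$.
Assume that
\begin{itemize}
\item[(i)] all the linear forms occurring in $\mathfrak{b}_0,\ldots,\mathfrak{b}_m$ have distinct supports;
\item[(ii)] $Y(\mathfrak{b}_0)+Y(\mathfrak{b}_1)+\dots+Y(\mathfrak{b}_m)=0$;
\item[(iii)] the map $(\mathfrak{b}'_1,\ldots,\mathfrak{b}'_m)\mapsto\sum_{i\geq1}Y(\mathfrak{b}'_i)$, from $m$-tuples of concentrated bubbles to $\bigwedge^2V^\vee$, is a submersion at $(\mathfrak{b}_1,\ldots,\mathfrak{b}_m)$.
\end{itemize}
Then the sequence $(h_1,\ldots,h_m,1^{3r})$ is $r$-regular.
\end{proposition}

\begin{proof}
\emph{Step 1: the family.}
For $s_0=1$, the system
\begin{equation}\label{eq:leading}
\sum_{i=0}^mY(\mathfrak{b}_i)=0,\qquad\rho_{\mathfrak{b}_i}(s_0)=O(z^{-h_i-1})\quad(1\leq i\leq m),
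\end{equation}
whose unknowns are arbitrary bubbles $\mathfrak{b}_1,\ldots,\mathfrak{b}_m$, is transverse at the given solution.
A transverse solution satisfying (i) therefore persists if we move $s_0$ and $\mathfrak{b}_0$ slightly.
In this way we arrange that $s_0$ has $r$ simple roots, none of which is a support.
Since the residues of $\rho_{\mathfrak{b}_0}(s_0)$ can be moved freely, we also arrange that this function has $r$ simple zeros in $\CC$.
We complete $s_0$ to a basis $s_0,\ldots,s_r$ of $V$.

Let $f$ be a polynomial of degree $4r+4$ with simple roots, which are distinct from the supports and from the roots of $s_0$.
The hyperelliptic curve $H\colon y^2=f(x)$ has genus $2r+1$, and $dx/y$ has divisor $2r(\infty_++\infty_-)$.
So $\mathcal{O}_H(r\infty_++r\infty_-)$ is a theta-characteristic, and $s\mapsto s\sqrt{dx/y}$ identifies $V$ with its space of sections.
For each $\mathfrak{b}_i$ we take a copy $R_i$ of $\mathbb{P}^1$ with coordinate $z$ and theta-characteristic $\mathcal{O}(-1)$; here $\sqrt{dz}$ has a simple pole at infinity.
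On $X:=H\sqcup R_0\sqcup\dots\sqcup R_m$ the space of sections is still $V$.

Let $(z_j,\ell_j)$ be an element of $\mathfrak{b}_i$, with $\ell_j(s)=\theta_js(x_j)$.
We choose a point of $H$ over $x_j$ and a coordinate $u_j$ centred there such that $du_j=dx/y$.
We plumb this point to $z_j\in R_i$, taking
\[
v_j=z-z_j,\qquad\sqrt{du_j}=\sqrt{dx/y},\qquad\sqrt{dv_j}=\sqrt{dz},\qquad t_j=\tau\theta_j .
\]
This gives a family whose parameters are $\tau$ and the bubbles $\mathfrak{b}_1,\ldots,\mathfrak{b}_m$.
For $\tau\neq0$ the fibres are smooth and connected, of genus $(2r+1)+r+\sum h_i$.
This is the genus of $(h_1,\ldots,h_m,1^{3r})$.

We apply Lemma \ref{lem:matrix} with a constant divisor $D$ on $X$.
Along $\tau=0$ the bundle $F\cap W'^\perp$ contains $V$, hence equals $V$.
So we may assume that $\phi_a=\sigma_a=s_a$ for $\tau=0$.

\smallskip
\emph{Step 2: the leading terms.}
We claim that
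\begin{align}
M_{ab}&=\tau^2\sum_{i=0}^mY(\mathfrak{b}_i)(s_a,s_b)+O(\tau^3),\label{eq:M}\\
\sigma_a&=-\tau\,\rho_{\mathfrak{b}_i}(s_a)\sqrt{dz}+O(\tau^2)\quad\text{on $R_i$ minus the discs.}\label{eq:R}
\end{align}
Here $O(\tau^k)$ stands for a holomorphic multiple of $\tau^k$.

The germ of $s_b$ along $D$ is a section of $F$, so \eqref{eq:sigma} gives
\begin{equation}\label{eq:pair1}
\langle\sigma_a,s_b\rangle=\sum_cM_{ac}\langle\psi_c,s_b\rangle=\sum_cM_{ac}\big(\delta_{cb}+O(\tau)\big).
\end{equation}
Write $\sigma_a=A_{a,j}(u_j)\sqrt{du_j}+B_{a,j}(v_j)\sqrt{dv_j}$ on the $j$-th neck.
The section $s_b$ is zero on the $R_i$, so only the points of $D\cap H$ contribute to $\langle\sigma_a,s_b\rangle$.
We apply the residue theorem to $\sigma_as_b$ on $H$ minus the discs $|u_j|<\varrho/2$, and we compute the boundary integrals by \eqref{eq:ends}.
This yields
\begin{equation}\label{eq:pair2}
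\langle\sigma_a,s_b\rangle=-\tau\sum_jB_{a,j}(0)\,\ell_j(s_b)+O(\tau^3),
\end{equation}
where the sum runs over all the necks.

For $\tau=0$ the section $\sigma_a$ vanishes on the $R_i$, so $B_{a,j}=O(\tau)$.
By \eqref{eq:pair1} and \eqref{eq:pair2} we get $M=O(\tau^2)$.
By \eqref{eq:sigma}, the polar parts of $\sigma_a$ along $D$ are then $O(\tau^2)$.
Hence the value at $\tau=0$ of $\tau^{-1}\sigma_a$, on $R_i$ minus the discs, has no pole along $D$.
By the second formula in \eqref{eq:ends}, it extends meromorphically to the disc around $z_j$, with polar part $-\ell_j(s_a)\sqrt{dz}/(z-z_j)$.
A meromorphic section of $\mathcal{O}(-1)$ is determined by its polar parts, and \eqref{eq:R} follows.

Taking the regular part of \eqref{eq:R} at $z_j$, we find
\[
B_{a,j}(0)=-\tau\sum_{l\neq j}\frac{\ell_l(s_a)}{z_j-z_l}+O(\tau^2),
\]
where $l$ runs over the other indices of the same bubble.
Substituting in \eqref{eq:pair2} and using \eqref{eq:pair1}, we obtain \eqref{eq:M}.

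\smallskip
\emph{Step 3: smoothing.}
We mark the point $\infty\in R_i$ for $1\leq i\leq m$.
We also mark $3r$ moving points, near the $2r$ simple zeros of $s_0$ on $H$ and the $r$ simple zeros of $\rho_{\mathfrak{b}_0}(s_0)$ on $R_0$, and we add their positions to the parameters.
Consider the system \eqref{eq:system} for $(h_1,\ldots,h_m,1^{3r})$, with $c_1=\dots=c_r=0$.
We divide $M$ by $\tau^2$, and we divide the equations at the marked points of the $R_i$ by $\tau$.

By \eqref{eq:M} and \eqref{eq:R}, at $\tau=0$ we obtain the system \eqref{eq:leading}, together with $3r$ equations saying that each moving point is a given simple zero.
This system has a transverse solution.
So there is a transverse solution for each small $\tau\neq0$, and it stays transverse when the $c_a$ are allowed to vary.
\end{proof}

\subsection{Limits of concentrated bubbles}\label{sub:limits}

For a small real number $\eps>0$, let $e_0,\ldots,e_r$ be the basis of $V^\vee$ dual to the basis $\eps^{a(a-1)/2}x^a$, $0\leq a\leq r$.
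We use it to identify $V^\vee$ with a fixed space $\CC^{r+1}$.
Then $\Gamma$ depends on $\eps$, and as $\eps\to0$ it approaches the union of the planes
\[
\Pi_b:=\langle e_b,e_{b+1}\rangle,\qquad0\leq b\leq r-1 .
\]
To be precise, let $\Pi_b^\circ$ be the set of vectors $v=\alpha e_b+\beta e_{b+1}$ with $\alpha\beta\neq0$, and call $\beta/\alpha$ the \emph{slope} of $v$.
The form
\[
v^\eps:=\alpha\sum_{a=0}^r\eps^{(a-b)(a-b-1)/2}\,(\beta/\alpha)^{a-b}\,e_a
\]
belongs to $\Gamma$, it has support $\eps^{-b}\beta/\alpha$, and it tends to $v$ locally uniformly on $\Pi_b^\circ$.
Moreover,
\begin{equation}\label{eq:value}
v^\eps(1)=\eps^{b(b+1)/2}\,\alpha^{b+1}\beta^{-b}.
\end{equation}
Similarly, for $0\leq b\leq r$ and $\nu\in\CC^*$, the form
\[
e^\eps_{b,\nu}:=\sum_{a=0}^r\eps^{(a-b)^2/2}\,\nu^{a-b}\,e_a
\]
belongs to $\Gamma$, it has support $\eps^{1/2-b}\nu$, and it tends to $e_b$.

\begin{remark}\label{rem:one}
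For any $\ell,\ell'\in\Gamma$, the bubble of order $1$ with
\[
\ell_0=\frac{\ell}{\ell(1)},\qquad\ell_1=-\frac{\ell'}{\ell'(1)},\qquad z_0=0,\qquad z_1=-\frac1{\ell(1)\ell'(1)}
\]
is concentrated, and its bivector is $\ell\wedge\ell'$.
\end{remark}

For higher order, we can make all the terms of $Y(\mathfrak{b})$ negligible except those involving $\ell_0$.

\begin{lemma}\label{lem:star}
Let $0\leq b_1<\dots<b_h<b_0\leq r-1$, and for $0\leq j\leq h$ let $v_j$ vary in a small polydisc, relatively compact in $\Pi^\circ_{b_j}$.
For small $\eps$ there is a concentrated bubble $\mathfrak{b}^\eps=(z_j,\ell_j)_{0\leq j\leq h}$, depending holomorphically on $v_0,\ldots,v_h$, such that $\ell_j$ is a multiple of $v_j^\eps$ and
\[
Y(\mathfrak{b}^\eps)\longrightarrow v_0\wedge(v_1+\dots+v_h)\qquad\text{uniformly as }\eps\to0 .
\]
\end{lemma}

\begin{proof}
All limits below are uniform, and $\sim$ means that the ratio tends to $1$.
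Put $\delta_j:=v_j^\eps(1)$.
By \eqref{eq:value}, we have $\delta_{j+1}/\delta_j\to0$ for $1\leq j<h$, and $\delta_0/\delta_j\to0$ for $1\leq j\leq h$.
Choosing holomorphic roots, we define $z_j$ and $\theta_j$ by
\[
z_0=0,\quad z_1=1,\quad\Big(\frac{z_j}{z_{j+1}}\Big)^{j+1}=-\frac{\delta_{j+1}}{\delta_j}\ \ (1\leq j<h),
\qquad\theta_0^2=-\delta_0\delta_1,\quad\theta_j=\theta_0\frac{P'(0)}{P'(z_j)},
\]
where $P(z):=\prod_{j=0}^h(z-z_j)$.
Since $z_j/z_{j+1}\to0$, the $z_j$ are distinct for small $\eps$.
Set $\ell_j:=(\theta_j/\delta_j)\,v_j^\eps$.
Then $\rho_{\mathfrak{b}^\eps}(1)=\theta_0P'(0)/P(z)$, so the bubble is concentrated, and
\[
Y(\mathfrak{b}^\eps)=\sum_{i<j}C_{ij}\,v_i^\eps\wedge v_j^\eps,\qquad C_{ij}:=\frac{\theta_i\theta_j}{\delta_i\delta_j(z_j-z_i)} .
\]

For $j\geq1$ we have $P'(z_j)\sim z_j^j\prod_{l>j}(-z_l)$, whence $\theta_j/\theta_0\sim(-1)^jz_1\cdots z_j/z_j^j$.
In particular, $\theta_j/\theta_0$ is bounded.
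The numbers $m_j:=(-1)^jz_1\cdots z_j/z_j^{j+1}$ satisfy $m_1=-1$ and $m_{j+1}/m_j=-(z_j/z_{j+1})^{j+1}=\delta_{j+1}/\delta_j$.
So $m_j=-\delta_j/\delta_1$, and
\[
C_{0j}\sim\frac{\theta_0^2\,m_j}{\delta_0\delta_j}=1 .
\]
Finally, for $1\leq i<j$,
\[
C_{ij}=C_{0j}\cdot\frac{\theta_i}{\theta_0}\cdot\frac{z_j}{z_j-z_i}\cdot\frac{\delta_0}{\delta_i}\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Regular sequences attached to tilings}\label{sub:tilings}

We group the rows of a skew-symmetric matrix in pairs $(a,a+1)$, starting from the last one.
So let
\[
I:=\{a\mid0\leq a\leq r-1,\ a\equiv r-1\ (\mathrm{mod}\ 2)\}.
\]

\begin{definition}
A \emph{tiling} is the choice, for each $a\in I$, of a decomposition of $\{0,\ldots,a-1\}$ into disjoint intervals of odd cardinality.
Its \emph{type} is the sequence consisting of
\begin{itemize}
\item two entries $h$ for each interval of cardinality $2h+1\geq3$;
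\item one entry $1$ for each interval of cardinality $1$;
\item $|I|+3r$ further entries $1$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:tiling}
The type of any tiling is $r$-regular.
\end{theorem}

\begin{proof}
The tiling gives a decomposition
\begin{equation}\label{eq:blocks}
{\textstyle\bigwedge^2}\CC^{r+1}=\bigoplus_{a\in I}\Big({\textstyle\bigwedge^2}\Pi_a\oplus\bigoplus_J\Pi_a\wedge\langle e_b\mid b\in J\rangle\Big),
\end{equation}
where $J$ runs over the intervals chosen for $a$.
Each time that we use a form $e^\eps_{b,\nu}$ below, we take a new constant $\nu$, and we omit it from the notation.

Fix general complex numbers $\zeta_0,\ldots,\zeta_r$, and let $\mathfrak{b}_0:=(\zeta_b,e_b^\eps)_{0\leq b\leq r}$.
As $\eps\to0$, the bivector $-Y(\mathfrak{b}_0)$ tends to
\[
w=\sum_{a\in I}\Big(\frac{e_{a+1}\wedge e_a}{\zeta_{a+1}-\zeta_a}+\sum_{b<a}w_{a,b}\wedge e_b\Big),
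\qquad
w_{a,b}:=\frac{e_a}{\zeta_a-\zeta_b}+\frac{e_{a+1}}{\zeta_{a+1}-\zeta_b}\in\Pi_a^\circ .
\]
To each summand of \eqref{eq:blocks} we assign one or two concentrated bubbles, which depend holomorphically on parameters in a small polydisc.
As $\eps\to0$, the sum of their bivectors will converge uniformly to a map with values in that summand.
At the centre of the polydisc, this map will be a submersion, and its value will be the corresponding component of $w$.

\smallskip
(a) For $\bigwedge^2\Pi_a$, we take the bubble of Remark \ref{rem:one} with bivector $\xi\,e^\eps_{a+1}\wedge e^\eps_a$, where $\xi$ varies near $1/(\zeta_{a+1}-\zeta_a)$.

\smallskip
(b) For an interval $J=\{b\}$, we take the bubble of Remark \ref{rem:one} with bivector $v^\eps\wedge e_b^\eps$, where $v\in\Pi_a^\circ$ varies near $w_{a,b}$.
In this case and in the previous one, the required properties are clear.

\smallskip
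(c) Let $J=\{c,\ldots,d\}$ with $d=c+2h$ and $h\geq1$.
Put $Q(\zeta):=(\zeta_a-\zeta)(\zeta_{a+1}-\zeta)$.
The vector $Q(\zeta_b)w_{a,b}$ is an affine function of $\zeta_b$.
Hence for $b\in J$ we have $w_{a,b}=\lambda_bw_{a,c}+\mu_bw_{a,d}$, where
\[
\lambda_b=\frac{(\zeta_b-\zeta_d)\,Q(\zeta_c)}{(\zeta_c-\zeta_d)\,Q(\zeta_b)},\qquad
\mu_b=\frac{(\zeta_b-\zeta_c)\,Q(\zeta_d)}{(\zeta_d-\zeta_c)\,Q(\zeta_b)} .
\]
These numbers are non-zero, except for $\lambda_d=\mu_c=0$.
We take two bubbles of order $h$ from Lemma \ref{lem:star}.
For the first one, the vectors $v_0;v_1,\ldots,v_h$ vary near
\[
w_{a,c}\,;\qquad\lambda_be_b+\lambda_{b+1}e_{b+1}\quad(b=c,c+2,\ldots,d-2),
\]
and for the second one they vary near
\[
w_{a,d}\,;\qquad\mu_be_b+\mu_{b+1}e_{b+1}\quad(b=c+1,c+3,\ldots,d-1).
\]
The limit map is
\[
(v,v',q,q')\longmapsto v\wedge q+v'\wedge q',
\]
with $v,v'\in\Pi_a$, $q\in\langle e_c,\ldots,e_{d-1}\rangle$ and $q'\in\langle e_{c+1},\ldots,e_d\rangle$.
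At the centre its value is $\sum_{b\in J}w_{a,b}\wedge e_b$, and $v=w_{a,c}$, $v'=w_{a,d}$ form a basis of $\Pi_a$.
Varying $q$ and $q'$, we see that the image of the differential contains $v\wedge e_b$ for $b\in J\smallsetminus\{d\}$, and $v'\wedge e_b$ for $b\in J\smallsetminus\{c\}$.
Varying $v$ and $v'$, we see that it contains $v'\wedge q$ and $v\wedge q'$.
As $\lambda_c=\mu_d=1$, it also contains $v'\wedge e_c$ and $v\wedge e_d$, so it is the whole summand.

\smallskip
Let $\mathfrak{b}_1,\ldots,\mathfrak{b}_m$ be all these bubbles, and let $\Omega$ be the product of the polydiscs.
The holomorphic maps
\[
\Phi_\eps:=\sum_{i=0}^mY(\mathfrak{b}_i)\colon\Omega\longrightarrow{\textstyle\bigwedge^2}\CC^{r+1}
\]
converge uniformly to a map which vanishes at the centre of $\Omega$ and is a submersion there.
So, for small $\eps$, the map $\Phi_\eps$ has a zero at which it is a submersion, and we can make this zero tend to the centre.
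This gives conditions (ii) and (iii) of Proposition \ref{prop:bubbles}.

It remains to check (i).
The supports have the form $\eps^{1/2-b}\nu$, with distinct constants $\nu$, or $\eps^{-b}$ times the slope of a vector of $\Pi_b^\circ$.
So it suffices to show that, at the centre of $\Omega$, the vectors used in a given plane $\Pi_b$ have distinct slopes.
They are of two kinds.
If $b\in I$, there are vectors $w_{b,c}$, with distinct indices $c<b$.
Their slopes $(\zeta_b-\zeta_c)/(\zeta_{b+1}-\zeta_c)$ are distinct, and they involve only $\zeta_0,\ldots,\zeta_{b+1}$.
Besides, for each $a\in I$ with $a\geq b+2$, there is at most one vector coming from (c).
Its slope is
\[
\frac{\zeta_{b+1}-\zeta_l}{\zeta_b-\zeta_l}\cdot\frac{(\zeta_a-\zeta_b)(\zeta_{a+1}-\zeta_b)}{(\zeta_a-\zeta_{b+1})(\zeta_{a+1}-\zeta_{b+1})}
\]
for some $l<a$ different from $b$ and $b+1$.
This function depends on $\zeta_{a+1}$, and on no variable of larger index.
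Thus all the slopes are distinct rational functions of $\zeta_0,\ldots,\zeta_r$, and they take distinct values at a general point.

Proposition \ref{prop:bubbles} now applies, and the sequence it provides is the type of the tiling.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

What is left is a packing argument.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K:=\wt(\uk)\geq\binom{r+23}2$.
By Lemma \ref{lem:regular} and Theorems \ref{thm:fit} and \ref{thm:tiling}, it is enough to find a tiling whose type fits into $\uk$.

\smallskip
\emph{Step 1: pairing the parts.}
We group equal parts of $\uk$ in pairs, so that at most one part of each value is left over.
For each $j\geq1$ we then proceed as follows.
If both $2j-1$ and $2j$ are left over, we replace them by two entries $2j-1$, and the weight drops by $2$.
If only one of them is left over, we replace it by two entries $j-1$, which fit into it, and the weight drops by at most $3$.
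If $j=1$, we discard these two zeros, and the weight drops by $2$ more.

Let $d$ be the number of indices $j$ for which a replacement was made.
Then $K\geq\sum_{j=1}^d(4j-1)\geq2d^2$.
So we have obtained a sequence $\uh$ of positive integers such that the concatenation $(\uh,\uh)$ fits into $\uk$ and
\[
2\,\wt(\uh)\geq K-3\sqrt{K/2}-2 .
\]
The right-hand side increases with $K$ for $K\geq2$, and $\binom{r+23}2=\binom r2+23r+253\leq(r+23)^2/2$.
Therefore
\[
2\,\wt(\uh)\geq\binom r2+23r+251-\frac32(r+23)\geq\binom{r+1}2+15r+\frac{11}2(r+1).
\]
Since $\sum_{a\in I}(2a+1)=\binom{r+1}2$ and $|I|\leq(r+1)/2$, we deduce
\begin{equation}\label{eq:stock}
2\,\wt(\uh)\geq15r+\sum_{a\in I}(2a+12).
\end{equation}

\smallskip
\emph{Step 2: building the tiling.}
We regard the entries of $\uh$ as a stock, and we treat the indices $a\in I$ one at a time.
We cover $\{0,\ldots,a-1\}$ from left to right.
Suppose that $\gamma$ elements are still uncovered.
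If $\gamma\leq2$, we cover them by intervals of cardinality $1$.
If $\gamma\geq3$, we remove an entry $h$ from the stock, and there are two cases.
\begin{itemize}
\item If $2h+1\leq\gamma$, we use $h$ to lay an interval of cardinality $2h+1$.
\item If $2h+1>\gamma$, we \emph{cut} $h$ into $h':=\lfloor(\gamma-1)/2\rfloor\geq1$ and $h'':=h-h'-1\geq0$, so that $(h',h'')$ fits into $(h)$.
We use $h'$ to lay an interval of cardinality $2h'+1$, and we return $h''$ to the stock unless it is zero.
The weight of the stock drops by at most $(2h'+1)+2$, and at most one element remains uncovered.
\end{itemize}
For the index $a$, let $\chi_a\in\{0,1\}$ be the number of cuts, and let $m_a$ be the number of intervals of cardinality $1$.
Then $m_a\leq2-\chi_a$, so that $3m_a+4\chi_a\leq7$.
While we treat $a$, the weight of the stock drops by at most $a-m_a+2\chi_a\leq a+2$.
By \eqref{eq:stock} the stock never runs out, and we obtain a tiling.

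\smallskip
\emph{Step 3: placing the simple zeros.}
Let $\uh_1$ be the sequence of the entries used to lay intervals, and let $\uh_2$ be the final stock.
Then $(\uh_1,\uh_2)$ fits into $\uh$, and the type of the tiling is $(\uh_1,\uh_1,1^m)$, where $m:=3r+\sum_{a\in I}(1+m_a)$.
By \eqref{eq:stock},
\[
2\,\wt(\uh_2)\geq15r+\sum_{a\in I}(12+2m_a-4\chi_a)\geq15r+\sum_{a\in I}(5+5m_a)=5m .
\]
An entry $h\geq1$ has room for $\lfloor(h+1)/2\rfloor\geq(2h+1)/5$ entries equal to $1$.
Hence $1^m$ fits into $(\uh_2,\uh_2)$.
So the type of the tiling fits into $(\uh,\uh)$, and therefore into $\uk$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $[C,p_1,\ldots,p_n]$ be a general point of a component of $\G$, and let $L=\mathcal{O}_C(\sum k_ip_i)$.
The linear system $|L|$ has codimension at most $g-1-r$ in the smooth variety $C^{(g-1)}$.
So its inverse image under $(q_1,\ldots,q_n)\mapsto\sum k_iq_i$ has dimension at least $n+r-g+1$ at $(p_1,\ldots,p_n)$, and the same bound holds for the component.
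Thus a component of expected dimension can exist only if
\[
2g-2+n\geq\binom r2\qquad\text{and}\qquad3g-3\geq\binom{r+1}2 .
\]
For $\uk=(1,\ldots,1)$ we have $2g-2+n=3g-3$, and for every $r\geq3$ there is a genus satisfying the first inequality but not the second.
Hence the constant $23$ in \eqref{eq:main} cannot be replaced by $0$.
We do not know whether the two inequalities are sufficient for large $r$.
Our construction cannot decide this, because the $4r+4$ branch points of $H$ remain free parameters in it.
\end{remark}

\end{document}
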